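# A short proof of Dang's theorem on non-collapsing singularities of the Chern–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang proved that, on a compact Hermitian manifold with the bounded mass property, a Chern–Ricci flow with a uniformly non-collapsing finite-time singularity converges smoothly on a Zariski open set. We give a short proof. The main observation is that the Aubin–Yau inequality has no torsion gradient term if $\log\lambda$ is replaced by $\log(1+\lambda)$. One test function then bounds the metric from above and below. The singular barrier is obtained from an auxiliary flow and Jensen's inequality, without the Hermitian Calabi–Yau theorem.

## 1. Introduction

Let $(X,\omega_0)$ be a compact connected Hermitian manifold of dimension $n$, and write $dd^c=i\partial\bar\partial$. The Chern–Ricci flow is
$$\partial_t\omega=-\operatorname{Ric}(\omega),\qquad \omega(0)=\omega_0,$$
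where locally $\operatorname{Ric}(\omega)=-dd^c\log\det(g_{i\bar j})$. Put
$$\alpha_t=\omega_0-t\operatorname{Ric}(\omega_0),\qquad
v_+(\omega_0)=\sup\Big\{\int_X(\omega_0+dd^c\psi)^n:\ \psi\in C^\infty(X),\ \omega_0+dd^c\psi>0\Big\}.$$

**Theorem** (Dang [D1, Theorem A]). *Assume $v_+(\omega_0)<\infty$. Let the Chern–Ricci flow $\omega(t)$ have maximal existence time $T<\infty$. Assume that $\alpha_T$ is uniformly non-collapsing: there is $c_0>0$ such that*
$$\int_X(\alpha_t+dd^c\psi)^n\ge c_0\quad\text{whenever } t\in[T/2,T),\ \psi\in C^\infty(X),\ \alpha_t+dd^c\psi>0. \tag{NC}$$
*Then there is a nonempty Zariski open set $\Omega\subset X$ such that, as $t\to T$, $\omega(t)$ converges in $C^\infty_{\rm loc}(\Omega)$ to a Hermitian metric on $\Omega$.*

**The non-collapsing hypothesis.** In [D1] the inequality in (NC) is printed at $t=T$. Read literally, that condition is empty, since $\alpha_T+dd^c\psi$ is never positive at the maximal time. The statement would then be false (see §6).

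The proof in [D1] rests on [GL, Theorem 4.6], whose hypothesis is $\hat v_-(\alpha_T)>0$ [GL, Definition 4.3]. This means that the metrics $\alpha_T+\varepsilon\omega_0+dd^c\psi$, with $\varepsilon>0$, have volumes uniformly bounded away from zero. Dang's sequel [D2] also defines non-collapsing in this way, with $(1-\varepsilon)\alpha_T+\varepsilon\omega_0$. Both versions imply (NC), because
$$\alpha_T+\varepsilon\omega_0=(1+\varepsilon)\alpha_{T/(1+\varepsilon)},\qquad (1-\varepsilon)\alpha_T+\varepsilon\omega_0=\alpha_{(1-\varepsilon)T}.$$

### Previous results

The Kähler case is due to Collins and Tosatti [CT], who also identified the singular set. For surfaces with a Gauduchon initial metric, see Tosatti–Weinkove [TW2] and Gill–Smith [GS]. Under further assumptions, [D2] identifies the singular set in the Hermitian case. Xia and Zhang [XZ] recently showed that $v_+(\omega_0)$ can be infinite.

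The simplest proof of the Theorem known to me is that of [D1, §5], completed by [GL]. It has three parts.

1. The form $\alpha_T$ is shown to be big by the method of Chiose [Chi] and Popovici [P]; see [GL, Theorem 4.6] and its extension [BGL, Theorem 3.20]. This uses the Hermitian Calabi–Yau theorem of Tosatti and Weinkove [TW1].
2. Four maximum principle estimates bound the potential and its time derivative from both sides.
3. The metric is bounded using the Chern connection formula [TW3, Proposition 3.1] for $\log\operatorname{tr}_{\omega_0}\omega$. That formula leaves a term pairing the torsion with a gradient, as does the Hermitian Aubin–Yau inequality in [S]. The term is absorbed using the auxiliary function of Phong and Sturm [PS] and a case distinction.

### What is new

The contribution is the proof. To my knowledge, the following two ingredients are new.

* **Lemma 1** is a Hermitian Aubin–Yau inequality with no gradient term. Its proof uses ordinary partial derivatives in fixed charts. It needs no connection, special coordinates, Phong–Sturm function or case distinction. Since $\log(1+\lambda)\ge0$, the test function that bounds the metric from above also gives the lower bound in part 2.
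* **Proposition 4** derives a Chiose–Popovici inequality from the mere existence of an auxiliary flow, and that existence follows from the same test function. No elliptic Monge–Ampère equation is solved, and no Yau-type $C^0$ estimate is used.

## 2. Setting and standard tools

We use a slightly more general flow. Let $\theta_0$ be a Hermitian metric, $\chi$ a smooth real $(1,1)$-form and $\nu$ a smooth positive volume form. Put $\theta_t=\theta_0+t\chi$ and consider
$$\dot\varphi=\log\frac{\omega^n}{\nu},\qquad \omega=\theta_t+dd^c\varphi>0,\qquad \varphi(0)=0. \tag{F}$$
The Chern–Ricci flow is the case $\theta_t=\alpha_t$, $\nu=\omega_0^n$, with $\varphi(t)=\int_0^t\log(\omega(r)^n/\omega_0^n)\,dr$.

We quote four standard facts. The first is elementary, and the other three are also used in the earlier proof.

**(M) Sup and mean** (see [GZ, Chapter 8]). Let $\beta$ be a Hermitian metric and $\nu$ a smooth positive volume form of mass one. There is $C$ such that $\sup_X\psi\le\int_X\psi\,\nu+C$ for all smooth $\psi$ with $\beta+dd^c\psi>0$.

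**(P) Local parabolic theory.** The equation in (F) has a unique smooth short-time solution from any smooth initial potential for which $\omega>0$. Suppose that a solution on $X\times[0,T)$, with $T<\infty$, satisfies $C^{-1}\theta_0\le\omega\le C\theta_0$ on $U\times[0,T)$ for an open set $U$. Then all derivatives of $\varphi$ are bounded on $K\times[0,T)$ for each compact $K\subset U$. These are the Evans–Krylov and Schauder estimates; see [G, §4] and [Chu, §5].

**(L) Lamari's Hahn–Banach lemma** ([L, Lemme 3.3]; see also [BGL, Lemma 1.17]). Call $\Theta$ a *Gauduchon form* if $\Theta=\eta^{n-1}$ for a Hermitian metric $\eta$ and $dd^c\Theta=0$. Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. If $\int_X\theta\wedge\Theta\ge0$ for all Gauduchon forms $\Theta$, then $\theta+dd^c\psi\ge0$ for some quasi-plurisubharmonic function $\psi$.

**(D) Demailly's regularization** ([De]; see also [DP, Theorem 3.2]). Let $\theta$ be a smooth real $(1,1)$-form with $\theta+dd^c\psi\ge0$ for some quasi-plurisubharmonic $\psi$, and let $\varepsilon>0$. Then there are a proper analytic subset $Z$ and a quasi-plurisubharmonic $\rho\le0$, smooth off $Z$ and equal to $-\infty$ on $Z$, such that $\theta+dd^c\rho\ge-\varepsilon\omega_0$.

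### A classical identity

Along (F), write $L=\partial_t-\operatorname{tr}_\omega dd^c$. Then
$$L\dot\varphi=\operatorname{tr}_\omega\chi,\qquad L\varphi=\dot\varphi-n+\operatorname{tr}_\omega\theta_t.$$
For $s\in\mathbb R$, define $u_s=(s-t)\dot\varphi+\varphi+nt$, a quantity familiar from the Kähler–Ricci flow [TZ]. The two formulas give
$$Lu_s=\operatorname{tr}_\omega\theta_s. \tag{1}$$
In particular $Lu_0>0$. Since $u_0=0$ at $t=0$, the minimum principle gives $u_0\ge0$, that is,
$$t\dot\varphi\le\varphi+nt. \tag{2}$$

## 3. An Aubin–Yau inequality with no gradient term

Fix a finite cover of $X$ by coordinate charts, each relatively compact in a larger chart.

**Lemma 1.** *Let $\varphi$ solve (F) on $[0,T)$, with $T<\infty$. There is $B>0$ such that, in each of these charts and for each nonzero $(1,0)$-vector field $\xi$ with constant coefficients,*
$$L\log\Big(1+\frac{|\xi|_\omega^2}{|\xi|_{\theta_0}^2}\Big)\le B\operatorname{tr}_\omega\theta_0 .$$

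*Proof.* Scale $\xi$ to have Euclidean length one, and put
$$\lambda=|\xi|^2_\omega,\qquad \mu=|\xi|^2_{\theta_0},\qquad F=\lambda+\mu,\qquad \tau=\operatorname{tr}_\omega\theta_0 .$$
Constants below depend only on $\theta_0,\chi,\nu,T$ and the charts. Unmarked norms are taken with respect to $\omega$. The function $\mu$ is bounded away from zero and has bounded derivatives.

The matrix of $\omega$ is $g_{i\bar j}=(\theta_t)_{i\bar j}+\varphi_{i\bar j}$, and the entries of its inverse are $O(\tau)$. Let $\partial_\xi g$ be the tensor with components $\partial_\xi g_{i\bar j}$. Let $a$ be its contraction with $\bar\xi$, so that
$$a_i=\overline{\xi^j}\,\partial_\xi g_{i\bar j},\qquad |a|^2\le\lambda\,|\partial_\xi g|^2 .$$
Partial derivatives of $\varphi$ commute, so
$$\partial_iF=a_i+O(1),\qquad \partial_i\partial_{\bar j}F=\partial_\xi\partial_{\bar\xi}\,g_{i\bar j}+O(1). \tag{3}$$

Applying $\partial_\xi\partial_{\bar\xi}$ to (F) gives
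$$\partial_tF=\partial_\xi\partial_{\bar\xi}\log\det g+O(1)=g^{i\bar j}\partial_\xi\partial_{\bar\xi}\,g_{i\bar j}-|\partial_\xi g|^2+O(1).$$
By the second relation in (3),
$$LF\le-|\partial_\xi g|^2+C(1+\tau). \tag{4}$$

By the first relation in (3), $\partial F=a+b$ with $|b|^2\le C\tau$. The term $b$ contains the torsion, and the summand $\mu$ in $F$ absorbs it. Indeed, by Cauchy–Schwarz,
$$\frac{|\partial F|^2}{F}=\frac{|a+b|^2}{\lambda+\mu}\le\frac{|a|^2}{\lambda}+\frac{|b|^2}{\mu}\le|\partial_\xi g|^2+C\tau. \tag{5}$$
Adding (4) and (5),
$$L\log F=\frac1F\Big(LF+\frac{|\partial F|^2}{F}\Big)\le C\,\frac{1+\tau}{\lambda+\mu}\le C\,\frac{\tau}{\mu}.$$
The last step uses $\mu\le\tau\lambda$, which holds because $\theta_0\le\tau\omega$. Finally, $|L\log\mu|\le C\tau$ and $\log(1+\lambda/\mu)=\log F-\log\mu$. ∎

## 4. Both metric bounds from one test function

**Proposition 2.** *Let $\varphi$ solve (F) on $[0,T)$, with $T<\infty$. Let $\rho:X\to[-\infty,0]$ be upper semicontinuous, smooth on a nonempty open set $\Omega$, and equal to $-\infty$ off $\Omega$. Suppose $\theta_T+dd^c\rho\ge2\delta\theta_0$ on $\Omega$ for some $\delta>0$. Then*
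$$C^{-1}e^{C\rho}\,\theta_0\le\omega\le Ce^{-C\rho}\,\theta_0\qquad\text{on }\Omega\times[0,T). \tag{6}$$
*As $t\to T$, both $\varphi$ and $\omega$ converge in $C^\infty_{\rm loc}(\Omega)$, and the limit of $\omega$ is a Hermitian metric.*

*Proof.* By (2), $\varphi/t-n\log t$ is nonincreasing in $t$. So $\varphi$ is bounded above on $X\times[T/2,T)$, and by (2) again so is $\dot\varphi$. Hence $\varphi\le C$ and $\dot\varphi\le C$ on $X\times[0,T)$.

Fix $s>T$ so close to $T$ that $\theta_s+dd^c\rho\ge\delta\theta_0$ on $\Omega$, and put $A=(B+1)/\delta$. For $T'<T$, consider
$$Q(x,[\xi],t)=\log\Big(1+\frac{|\xi|_\omega^2}{|\xi|_{\theta_0}^2}\Big)-A(u_s-\rho),$$
where $[\xi]$ is a complex tangent line at $x\in X$ and $t\in[0,T']$. This function is upper semicontinuous on a compact space. It therefore attains its maximum, at a point with $x\in\Omega$.

Suppose the maximum occurs at a positive time. Extend $\xi$ with constant coefficients in one of the fixed charts, and regard $Q$ as a function of $(x,t)$. At the maximum, Lemma 1 and (1) give
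$$0\le LQ\le B\operatorname{tr}_\omega\theta_0-A\operatorname{tr}_\omega(\theta_s+dd^c\rho)\le-\operatorname{tr}_\omega\theta_0<0,$$
a contradiction. So the maximum occurs at $t=0$, where $Q\le\log2-As\dot\varphi(0)\le C$. This bound is independent of $T'$. Thus, on $\Omega\times[0,T)$ and for all $\xi\ne0$,
$$0\le\log\Big(1+\frac{|\xi|_\omega^2}{|\xi|_{\theta_0}^2}\Big)\le A(u_s-\rho)+C. \tag{7}$$

Since $u_s\le C$, (7) gives the upper bound in (6). Since $\varphi\le C$, the outer terms of (7) give $(s-t)\dot\varphi\ge\rho-C$, and hence
$$\log\frac{\omega^n}{\nu}=\dot\varphi\ge\frac{\rho-C}{s-T}.$$
We now have an upper bound for each eigenvalue of $\omega$ with respect to $\theta_0$ and a lower bound for their product. Together these give the lower bound in (6).

By (6) and (P), all spatial derivatives of $\dot\varphi$ are bounded on compact subsets of $\Omega$, uniformly in $t$. Integrating in time shows that $\varphi$, and therefore $\omega$, converges in $C^\infty_{\rm loc}(\Omega)$. The limit of $\omega$ is positive by (6). ∎

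Taking $\rho$ smooth recovers the existence results of [G] and [TW3].

**Corollary 3.** *A solution of (F) on $[0,T)$, with $T<\infty$, extends past $T$ if $\theta_T+dd^c\psi>0$ for some smooth $\psi$. In particular, if $\chi=0$, the solution exists for all $t\ge0$.*

*Proof.* Apply Proposition 2 with $\Omega=X$ and $\rho=\psi-\sup\psi$. Then restart the flow from the smooth limit $\varphi(T)$, using (P). ∎

## 5. The barrier, and proof of the Theorem

The idea of using $\gamma\wedge\Theta$ below as a Monge–Ampère volume form, and then applying (L), is due to Chiose [Chi]; see also [P] and [GL]. Those papers solve the elliptic equation. We only run the flow, and we do not need it to converge.

**Proposition 4.** *Let $\beta,\gamma$ be Hermitian metrics and let $c,M>0$. Suppose every Hermitian metric $\omega=\beta+dd^c\psi$ satisfies*
$$\int_X\omega^n\ge c,\qquad n\int_X\omega^{n-1}\wedge\gamma\le M .$$
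*Then every Gauduchon form $\Theta$ satisfies*
$$\int_X\beta\wedge\Theta\ge\frac{c}{e^nM}\int_X\gamma\wedge\Theta .$$

*Proof.* Scale $\Theta$ so that $\nu=\gamma\wedge\Theta$ has mass one, and put $I=\int_X\beta\wedge\Theta>0$. By Corollary 3, (F) with $\theta_t\equiv\beta$ and this $\nu$ has a solution for all $t\ge0$.

Put $f=\operatorname{tr}_\omega\gamma$. Then $f\omega^n=n\,\omega^{n-1}\wedge\gamma$ and $\gamma\le f\omega$. Since $dd^c\Theta=0$, we obtain
$$\int_X fe^{\dot\varphi}\,\nu\le M,\qquad \int_Xf^{-1}\,\nu\le\int_X\omega\wedge\Theta=I .$$
By Jensen's inequality,
$$\int_X\dot\varphi\,\nu=\int_X\log(fe^{\dot\varphi})\,\nu+\int_X\log(f^{-1})\,\nu\le\log(MI).$$
Integrating in time and applying (M) gives $\varphi\le t\log(MI)+C$, with $C$ independent of $t$. By (2), $\dot\varphi\le\log(MI)+n+C/t$. Therefore
$$c\le\int_X\omega^n=\int_Xe^{\dot\varphi}\,\nu\le MI\,e^{\,n+C/t}.$$
Let $t\to\infty$. The constant $C$, which depends on $\beta$ and $\Theta$, disappears, and we get $c\le e^nMI$. ∎

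**Proof of the Theorem.** Choose $K$ with $\alpha_t+\omega_0\le K\omega_0$ for all $t\in[0,T]$. For such $t$, every Hermitian metric $\omega=\alpha_t+dd^c\psi$ satisfies
$$n\int_X\omega^{n-1}\wedge\omega_0\le\int_X(\omega+\omega_0)^n\le\int_X(K\omega_0+dd^c\psi)^n\le K^nv_+(\omega_0)=:M .$$

Put $\kappa=c_0/(e^nM)$. For $t\in[T/2,T)$, this bound and (NC) allow us to apply Proposition 4 with $\beta=\omega(t)$ and $\gamma=\omega_0$. For every Gauduchon form $\Theta$, it gives
$$\int_X\alpha_t\wedge\Theta=\int_X\omega(t)\wedge\Theta\ge\kappa\int_X\omega_0\wedge\Theta .$$
Letting $t\to T$ yields $\int_X(\alpha_T-\kappa\omega_0)\wedge\Theta\ge0$.

By (L) and (D), there are a proper analytic subset $Z$ and a quasi-plurisubharmonic $\rho\le0$, smooth on $\Omega=X\setminus Z$ and equal to $-\infty$ on $Z$, with
$$\alpha_T+dd^c\rho\ge\tfrac{\kappa}{2}\,\omega_0 .$$
Proposition 2, with $\theta_t=\alpha_t$ and $\nu=\omega_0^n$, completes the proof. ∎

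## 6. Why non-collapsing cannot be tested only at $t=T$

This section is not needed for the proof. In [D1] the volume bound is written for smooth $\psi$ with $\alpha_T+dd^c\psi>0$ in Theorem A, and with $\alpha_T+dd^c\psi\ge0$ in (5.1). In the following example both conditions hold vacuously and the conclusion fails. So the hypothesis has to be understood as in [GL] and [D2].

Let $\sigma$ be the round metric on $\mathbb P^1$ with $\operatorname{Ric}(\sigma)=\sigma$, and let $h:\mathbb P^1\to[-1,1]$ be the height function. The function $m=\frac12-|h|$ is continuous, has mean zero, and is not smooth. On $X=\mathbb P^1_z\times\mathbb P^1_w$, let $\sigma_1,\sigma_2$ be the pullbacks of $\sigma$, and put
$$\theta=\big(\tfrac12+h(z)h(w)\big)\sigma_2\ \ge\ m(w)\,\sigma_2,\qquad \omega_0=\theta+\sigma_1+\sigma_2>0 .$$
Since $X$ is Kähler, $v_+(\omega_0)<\infty$. Modulo $dd^cC^\infty(X)$, we have $\alpha_t\equiv\theta+(1-t)(\sigma_1+\sigma_2)$.

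Approximate $m$ uniformly by smooth functions $m'$ of mean zero, and solve $dd^c\psi=-m'\sigma$ on $\mathbb P^1_w$. This shows that $\alpha_t$ has a positive representative for every $t<1$. Hence $T\ge1$ by Corollary 3. Each curve $\mathbb P^1\times\{w\}$ has $\omega(t)$-area $(1-t)\int\sigma$. So $T=1$, and $\omega(t)$ does not converge to a metric on any open set.

Now suppose $\theta+dd^c\psi\ge0$ with $\psi$ smooth. Then $\psi$ is subharmonic, hence constant, on each of these curves, so $\psi=\psi(w)$. Minimizing over $z$ gives $m\sigma+dd^c\psi\ge0$. This form has integral zero, so it vanishes, which is impossible because $m$ is not smooth. Thus $\alpha_T$ has no smooth semipositive representative.
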